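# A counting rule for Chern plethysm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Chern plethysm $s_\lambda(\mathbb S_\mu E)$ is Schur positive by a geometric theorem of Pragacz. We give a counting rule for all of its Schur coefficients, including those of the Boolean product polynomials, and for the Schur classes of tensor products. The rule depends on a seed of polynomial length. One seed serves all inputs of a given size, and almost every seed will do. Hence these coefficients lie in #P/poly. When $\mathbb S_\mu E$ has large rank, we give a rule in #P that needs no seed.

## 1. Introduction

Let $E$ be a vector bundle with Chern roots $x_1,\dots,x_n$. The Chern roots of $\mathbb S_\mu E$ are the linear forms $\ell_T=\sum_{\square\in\mu}x_{T(\square)}$, one for each semistandard tableau $T$ of shape $\mu$ with entries at most $n$. Evaluating a Schur polynomial at these forms gives the *Chern plethysm*
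$$s_\lambda(\mathbb S_\mu E)=\sum_\nu b_{\lambda\mu\nu}(n)\,s_\nu(x_1,\dots,x_n).$$
Pragacz [Pr] deduced from the positivity theorem of Fulton and Lazarsfeld [FL] that $b_{\lambda\mu\nu}(n)\ge0$. It has been an open problem to find a combinatorial rule for these numbers.

The first formulas are due to Lascoux [L], who treated the Chern classes of $\mathrm{Sym}^2E$, $\Lambda^2E$ and $E\otimes F$. Billera, Billey and Tewari [BBT] later studied the *Boolean product polynomials*
$$B_{n,k}=\prod_{i_1<\dots<i_k}(x_{i_1}+\dots+x_{i_k}).$$
Billey, Rhoades and Tewari [BRT] placed them in the general setting above and asked for a combinatorial explanation of their positivity.

Following Pak [Pa], we ask of a rule that it count objects of polynomial size which can be recognized in polynomial time. Hodges and Yin recently found such rules for Schubert structure constants, first using a random seed [HY1] and then without one [HY2]. In this paper we

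- give a seeded rule for the product of the weights of any polynomial representation,
- give a rule without a seed for $b_{\lambda\mu\nu}(n)$ when $\mathbb S_\mu E$ has large rank, and
- deduce that all Chern plethysm coefficients lie in #P/poly, and that their positivity can be decided in randomized polynomial time.

No hypothesis from complexity theory is used. However, we do not construct an explicit seed, so membership in #P itself remains open for small rank.

## 2. Main results

Here we define the objects to be counted and state the theorems. The proofs are in Sections 4–6.

### 2.1. Products of weights

Let $\rho$ be a polynomial representation of $GL_{n_1}\times\dots\times GL_{n_m}$ on $\mathbb C^r$, where $r\ge1$. Regard its weights $\ell_1,\dots,\ell_r$ as linear forms in $m$ sets of variables, and write
$$\ell_1\cdots\ell_r=\sum_{\boldsymbol\nu=(\nu^1,\dots,\nu^m)}a_{\rho,\boldsymbol\nu}\;s_{\nu^1}(x^{(1)})\cdots s_{\nu^m}(x^{(m)}).$$
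Here $\nu^k$ has at most $n_k$ rows, and $\boldsymbol\nu$ has $r$ boxes in all.

We assume that the standard basis consists of weight vectors and that the matrices $d\rho(E_{ij})$ are rational. A *datum* is such a pair $(\rho,\boldsymbol\nu)$. It is encoded by writing these matrices in binary, and the $n_k$, the weights and $\boldsymbol\nu$ in unary. Its *size* is the length of this encoding.

Fix $s\ge2$. There are fewer than $2^{s+1}$ data of size at most $s$. For each of them, $r$, $\sum n_k$ and the degree of $\rho$ are at most $s$.

### 2.2. Fillings and seeds

Let $z\in\mathbb C^r$ be a filling of the boxes of $\boldsymbol\nu$ by complex numbers. Suppose first that $m=1$. Put $p_j=\nu_{n+1-j}+j$ and $N=p_n$. Define an $N\times n$ matrix $X(z)$ as follows. Column $j$ has a $1$ in row $p_j$, and zeros below it and in rows $p_1,\dots,p_{j-1}$. Its other $p_j-j$ entries are those of row $n+1-j$ of $z$.

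Set $A_0=X(0)$ and
$$A_t=\big(2^{s^4ti}\,i^{\,j-1}\big)_{1\le i\le N,\ 1\le j\le n}\qquad(1\le t\le 2r+1).$$
For general $m$, the matrices $X(z)$ and $A_t$ are block diagonal, with one such block for each factor.

The rule uses four positive integers $R,M,H,B$, which will depend only on $s$. A *seed* is a $(2s+2)\times s$ array with entries $(p+q\sqrt{-1})/B$, where $p,q\in\{0,\dots,B-1\}$. Number its rows from $0$, and let $v_t\in\mathbb C^r$ consist of the first $r$ entries of row $t$. Define $F:\mathbb C^r\to\mathbb C^r$ by
$$F(z)=\sum_{t=0}^{2r+1}\rho\big(X(z)^{\mathsf T}A_t\big)\,v_t. \tag{1}$$
Since $\rho$ is polynomial, it is defined on singular matrices too. We write $F'$ for the Jacobian matrix and $\|\cdot\|$ for Euclidean and operator norms.

**Definition 2.1.** A *Newton tableau* of shape $\boldsymbol\nu$ is a filling $Z$ of $\boldsymbol\nu$ by Gaussian integers such that $z=Z/H$ satisfies:

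- **(N1)** $\|z\|\le R+1$;
- **(N2)** $F'(z)$ is invertible, and all entries of its inverse have modulus at most $2M$;
- **(N3)** all entries of $H\,F'(z)^{-1}F(z)$ have real and imaginary parts in $(-\frac12,\frac12)$.

Condition (N3) says that one step of Newton's method, followed by rounding, leaves $Z$ unchanged.

### 2.3. Main theorem

**Theorem 2.2.** *One can choose each of $R,M,H,B$ of the form $2^{p(s)}$, with $p$ a fixed polynomial, so that the following holds for all but a fraction $2^{-s}$ of the seeds. For every datum of size at most $s$,*
$$a_{\rho,\boldsymbol\nu}=\big|\{\text{Newton tableaux of shape }\boldsymbol\nu\}\big|.$$
*Given the datum and the seed, Newton tableaux can be recognized in time polynomial in $s$.*

The rank of $\mathbb S_\mu E$ can be exponential in $n+|\mu|$. In that range we use a different rule. From now on $\lambda,\mu,\nu,n$ are given in unary, and $\nu$ has at most $n$ rows.

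**Theorem 2.3.** *On inputs with $|\lambda|=|\nu|=d\ge1$ and $\dim\mathbb S_\mu\mathbb C^n\ge16d^4n^4$, the function $b_{\lambda\mu\nu}(n)$ is positive and lies in #P.*

### 2.4. Applications

A function $f$ lies in *#P/poly* if $f(w)=g(w,\alpha_{|w|})$ for some $g$ in #P and some strings $\alpha_1,\alpha_2,\dots$ of polynomially bounded length.

**Corollary 2.4.** *The function $b_{\lambda\mu\nu}(n)$ lies in #P/poly. So do the Schur coefficients of $B_{n,k}$, and the coefficient of $s_\mu(x)s_\nu(y)$ in $s_\lambda(x_i+y_j:i\le n,\ j\le n')$.*

The next statement involves no seed.

**Corollary 2.5.** *For each family in Corollary 2.4, deciding whether a coefficient is positive is in RP.*

### 2.5. Organization

Section 3 illustrates the definitions. Section 4 proves Theorem 2.3 and the two corollaries. Section 5 collects estimates on frames of Schubert varieties, and Section 6 uses them to prove Theorem 2.2. Section 7 states a conjecture and compares our rule with those of Hodges and Yin.

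## 3. Examples

**Example 3.1.** For $\rho=\mathrm{Sym}^3\mathbb C^2$, the product of the weights is
$$3x_1(2x_1+x_2)(x_1+2x_2)3x_2=18s_{31}+27s_{22}.$$
For $\nu=(2,2)$,
$$X(z)^{\mathsf T}=\begin{pmatrix}z_{21}&z_{22}&1&0\\ z_{11}&z_{12}&0&1\end{pmatrix}.$$
The seed determines a cubic form in four variables, and $F(z)$ is its restriction to the column span of $X(z)$. The 27 Newton tableaux are the scaled and rounded coordinates of the lines on a cubic surface.

**Example 3.2.** For $\rho=\mathrm{Sym}^3\mathbb C^1$ and $\nu=(1)$, we have $a_{\rho,\nu}=3$, and $F$ is a cubic in one variable. To see (N3) with small numbers, take $F=z^3-1$ and $H=10$. The roots round to the fillings $10$ and $-5\pm9\sqrt{-1}$, which satisfy (N3). The neighboring filling $-5+8\sqrt{-1}$ does not.

## 4. Large rank and the corollaries

### 4.1. Proof of Theorem 2.3

We find a signed formula with few negative terms and cancel these against a binomial coefficient. Cancelling against a computable main term is a standard way to obtain membership in #P.

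Let $\mathcal T$ be the set of semistandard tableaux of shape $\mu$ with entries at most $n$. Put $r=|\mathcal T|$ and $D=|\mu|$. A *mark* is a tableau in $\mathcal T$ together with one of its boxes containing $1$. By symmetry there are $q=rD/n$ marks, and $q\ge2d$.

**Numbering.** Tableaux and marks can be numbered consecutively, with conversion in both directions in polynomial time. To do this, record a tableau by listing, for $k=1,2,\dots$, the number of $k$'s in each row from the bottom up. Order the records lexicographically. The tableaux whose records have a given prefix correspond to skew tableaux with weakly increasing lower bounds on the rows. These are counted by a flagged Jacobi–Trudi determinant [W], which gives the numbering of $\mathcal T$. Tableaux with equally many $1$'s are consecutive, which gives the numbering of marks. Sets of marks of a given size are then numbered in the usual way by binomial coefficients.

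**A signed formula.** The Lascoux–Schützenberger action [LS] of $S_n$ on $\mathcal T$ permutes contents and is computable in polynomial time. By an *orbit* we mean an orbit of a fixed $n$-cycle. The sum of $\ell_T$ over an orbit is $x_1+\dots+x_n$ times the number of marks over that orbit.

Let $\pi$ be the operator
$$\pi(f)=\frac{\sum_{w\in S_n}\operatorname{sgn}(w)\,w\big(x_1^{n-1}x_2^{n-2}\cdots x_{n-1}f\big)}{\prod_{i<j}(x_i-x_j)}.$$
It is linear over symmetric polynomials and fixes them. It sends a monomial to $0$ or to $\pm s_\kappa$ for some partition $\kappa$.

A *term* consists of the following, for some $0\le j\le d$:

1. a multiset $C$ of $j$ tableaux, listed in order, which has at least two members (with multiplicity) in each orbit that it meets;
2. a box in each listed member of $C$, such that the monomial $x^\alpha$ recording the entries of these boxes has $\pi(x^\alpha)=\varepsilon s_\kappa\ne0$;
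3. a set of $d-j$ marks lying over distinct orbits, none of which meets $C$;
4. the standardization $P$ of a semistandard tableau of shape $\lambda$ whose content is the list of multiplicities of $C$ followed by $d-j$ ones;
5. a standard tableau $Q$ of shape $\nu$ in which $1,\dots,j$ fill $\kappa$ row by row.

The *sign* of the term is $\varepsilon$. We claim that $b_{\lambda\mu\nu}(n)$ is the sum of the signs.

Indeed, expand $s_\lambda$ in monomials in the $\ell_T$. In each monomial, separate the factors that are alone in their orbits from the rest, which form $C$. The coefficient of the monomial is the Kostka number counting the choices in (4). For fixed $C$, summing over the lone factors gives $(x_1+\dots+x_n)^{d-j}$ times the number of choices in (3). Now expand $\prod_{T\in C}\ell_T$, apply $\pi$, and use the Pieri rule. This gives (2) and (5), and proves the claim.

**Cancellation.** Fix standard tableaux $P,Q$. Call a set of $d$ marks *crowded* if two of them lie over the same orbit. The terms with $j=0$ are positive, and their number is $\binom qd$ minus the number of crowded sets. There are no terms with $j=1$. A *debt* is a crowded set or a negative term with the given $P,Q$.

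A crowded set is described by one mark, a second mark over the same orbit, and the remaining $d-2$ marks. There are at most $nD$ choices for the second mark.

A negative term is described by $j$, a list of $\lfloor j/2\rfloor$ tableaux meeting all orbits of $C$, and its set of marks. In addition we record, for each member of $C$, a position in the list, a power of the cycle, and a box.

We make these descriptions unique in polynomial time. For a crowded set, take the first offending pair. For a term, list the least tableau of each orbit in order, pad by repeating the first, and use the least positions and powers.

Since $\binom q{d-j}\le\binom qd(2d/q)^j$, the number of possible descriptions is at most
$$qnD\binom q{d-2}+\sum_{j=2}^d r^{j/2}(dnD)^j\binom q{d-j}
\le\binom qd\bigg(\frac{4d^2n^2}{r}+\sum_{j\ge2}\Big(\frac{2d^2n^2}{\sqrt r}\Big)^{j}\bigg)\le\frac34\binom qd.$$
Mixed-radix notation therefore gives the debts distinct codes in $\{1,\dots,\binom qd\}$. To test whether an integer is a code, decode it, check that the result is a debt, and encode it again.

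Thus $b_{\lambda\mu\nu}(n)$ counts the positive terms with $j\ge2$, together with the triples $(P,Q,c)$ in which $1\le c\le\binom qd$ is not the code of a debt for $P,Q$. Both sets are recognizable in polynomial time, and the second is nonempty. ∎

### 4.2. Proof of Corollary 2.4

By Theorem 2.2, $a_{\rho,\boldsymbol\nu}$ lies in #P/poly, with the seed as advice. This covers $B_{n,k}$: take $\rho=\Lambda^k\mathbb C^n$, whose dimension is $|\nu|$.

For the other families we use the dual Cauchy identity
$$\prod_{i=1}^r\prod_{j=1}^k(\ell_i+u_j)=\sum_{\lambda\subseteq(k^r)}s_\lambda(\ell)\,s_{\hat\lambda}(u),\qquad \hat\lambda=(r-\lambda'_k,\dots,r-\lambda'_1).$$
We may assume that $\lambda$ is nonempty, has at most $r$ rows, and has as many boxes as $\boldsymbol\nu$. Take $k=\lambda_1$. The coefficient indexed by $\boldsymbol\nu$ in $s_\lambda(\ell_1,\dots,\ell_r)$ is then $a_{\rho\otimes\mathbb C^k,(\boldsymbol\nu,\hat\lambda)}$. Taking $\rho=\mathbb C^n\otimes\mathbb C^{n'}$ settles the tensor product.

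For $b_{\lambda\mu\nu}(n)$, compute $r=\dim\mathbb S_\mu\mathbb C^n$ by the hook-content formula. If $r\ge16|\lambda|^4n^4$, apply Theorem 2.3. Otherwise the Gelfand–Tsetlin formulas [M] give rational matrices for $\mathbb S_\mu\mathbb C^n$, in a weight basis, in polynomial time. The datum above then has polynomial size. ∎

### 4.3. Proof of Corollary 2.5

By Theorem 2.3 and §4.2, it suffices to treat $a_{\rho,\boldsymbol\nu}$. Let the $v_t$ in (1) vary over $\mathbb C^r$. We claim that $a_{\rho,\boldsymbol\nu}>0$ exactly when $\det F'$ is a nonzero polynomial in $z$ and the $v_t$.

By Lemma 5.3 below, the sections (2) generate their bundle. By Bertini's theorem, a general one therefore satisfies the hypotheses of Proposition 5.4. So if $a_{\rho,\boldsymbol\nu}>0$, then $\det F'\ne0$ somewhere.

Conversely, suppose $\det F'\ne0$ at some point. Since $X(z)^{\mathsf T}A_0$ is the identity, we can change $v_0$ to make this point a zero of $F$. That zero persists under small changes of the $v_t$, so $a_{\rho,\boldsymbol\nu}>0$.

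The polynomial $\det F'$ has degree at most $s^2$. It can be evaluated in polynomial time by Lemma 5.1 and interpolation. Evaluating it at a random point gives the algorithm. ∎

## 5. Frames and sections

Call a positive quantity *moderate* if it depends only on $s$ and is at most $2^{p(s)}$ for some polynomial $p$. Sums and products of polynomially many moderate quantities are moderate, provided they share such a bound. All estimates below are uniform over data of size at most $s$.

### 5.1. Evaluating the representation

**Lemma 5.1.** *There is a moderate $K$ such that $\|\rho(g)\|\le K\max(1,\|g\|)^s$ for every block diagonal matrix $g$. If $g$ has Gaussian rational entries, then $\rho(g)$ can be computed in polynomial time.*

*Proof.* Apply Gaussian elimination with complete pivoting to each block, using signed transpositions. Each of these is a product of three matrices $1\pm E_{ij}$. Thus $g$ is a product of $O(s^2)$ matrices $1+\tau E_{ij}$ with $i\ne j$ and $|\tau|\le1$, and one diagonal matrix with entries of modulus at most $2^s\|g\|$. The image of the diagonal matrix is read from the weights, and
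$$\rho(1+\tau E_{ij})=\sum_{k<r}\frac{\tau^k\,d\rho(E_{ij})^k}{k!}.$$
Both assertions follow. ∎

### 5.2. Adapted frames

Let $\mathbb C^p\subseteq\mathbb C^N$ be the span of the first $p$ basis vectors. For each block, take the Schubert variety
$$\{S\in\mathrm{Gr}(n,N):\dim(S\cap\mathbb C^{p_j})\ge j\text{ for all }j\}.$$
Let $\Omega$ be the product of these varieties. It has dimension $r$, and the column spans of the $X(z)$ form its open cell.

An *adapted frame* is a block diagonal matrix $U$ with orthonormal columns, such that column $j$ of each block lies in $\mathbb C^{p_j}$. Every point of $\Omega$ is spanned by one. The *pivots* of $U$ are the entries in positions $(p_j,j)$.

In each block, the rows $p_1,\dots,p_n$ form a triangular matrix, and all maximal minors have modulus at most $1$. So if all pivots have modulus greater than $\delta$, then Cramer's rule shows that $U$ spans a point of the open cell with $\|z\|\le s\delta^{-s}$. The next lemma says that the remaining frames occupy one complex dimension less.

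**Lemma 5.2.** *There is a moderate $K$ with the following property. For $0<\delta<1$, there is a set $\mathcal N$ of at most $K\delta^{-(2r-2)}$ adapted frames such that every adapted frame with a pivot of modulus at most $\delta$ lies, after its columns are multiplied by unit scalars, within $K\delta$ of a member of $\mathcal N$.*

*Proof.* In a Hermitian space of dimension $h$, the unit vectors up to phase have a $\delta$-net of size at most $h(7h/\delta)^{2h-2}$. To see this, scale a largest coordinate to $1$, round the others to a grid of mesh $\delta/2h$, and normalize.

There are at most $s$ choices for the column with the small pivot. Fix one and call it special. It has $p_j>j$, since $p_j=j$ forces a pivot of modulus $1$.

In each block, approximate the columns $u_1,u_2,\dots$ in turn by vectors $u'_1,u'_2,\dots$. Let $W_j$ be the orthogonal complement of $u'_1,\dots,u'_{j-1}$ in $\mathbb C^{p_j}$, or in $\mathbb C^{p_j-1}$ for the special column. Put $e_i=\|u_i-u_i'\|$. The distance from $u_j$ to $W_j$ is at most $\delta+\sum_{i<j}e_i$, and some unit vector of $W_j$ lies within twice this distance.

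After changing the phase of $u_j$, we can therefore choose $u'_j$ from a fixed net in $W_j$ with
$$e_j\le3\delta+2\sum_{i<j}e_i.$$
By induction $e_j\le3^j\delta$. The numbers $\dim W_j-1$, over all blocks, add up to $r-1$. This gives the bound on $|\mathcal N|$. ∎

### 5.3. Generating sections

The matrices $A_t$ form a quantitative version of the rank extractors of Gabizon and Raz [GR].

**Lemma 5.3.** *There is a moderate $K$ such that every adapted frame $U$ has an index $1\le t\le2r+1$ for which $U^{\mathsf T}A_t$ is invertible and $\|(U^{\mathsf T}A_t)^{-1}\|\le K$.*

*Proof.* Put $L=s^4$. In one block, write $A_t=\Delta_tV$, where $\Delta_\tau=\operatorname{diag}(2^{L\tau i})$ and $V=(i^{j-1})$. For real $\tau$, set
$$\varphi(\tau)=\max_I\log_2|\det(\Delta_\tau U)_I|,$$
where $I=\{i_1<\dots<i_n\}$ runs over the row sets of nonzero maximal minors. The function indexed by $I$ is affine with slope $L\sum i_j$, and $j\le i_j\le p_j$. So the convex function $\varphi$ has at most $|\nu|$ break points.

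All blocks together have at most $r$ break points. Each lies in at most two of the intervals $(t-1,t+1)$. Hence for some $t\le2r+1$, every $\varphi$ is affine on $[t-1,t+1]$.

Return to one block, and let $I$ attain the maximum at $t$. Its affine function equals $\varphi$ on this interval. If $J$ differs from $I$ in one element, then their slopes differ by at least $L$. So at $t$ the minor indexed by $J$ is at most $2^{-L}$ times the one indexed by $I$, in modulus.

Write $\Delta_tU=YC$, where $C=(\Delta_tU)_I$. The rows $I$ of $Y$ form the identity. By Cramer's rule, its other entries have modulus at most $2^{-L}$. Thus $\|Y\|\le2$. Since $\Delta_tU$ does not shrink any vector, $\|C^{-1}\|\le2$.

We have $\|V\|\le N^n$. The Vandermonde matrix $V_I$ has nonzero integer determinant, so $\|V_I^{-1}\|\le N^{n(n-1)}$. As $N\le2s$,
$$\|V_I^{-1}\|\cdot\|Y^{\mathsf T}V-V_I\|\le N^{n^2+1}2^{-L}\le\tfrac12.$$
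Hence $U^{\mathsf T}A_t=C^{\mathsf T}Y^{\mathsf T}V$ has an inverse of norm at most $4N^{n^2}$. ∎

For a block diagonal matrix $X$, put
$$\sigma(X)=\sum_t\rho(X^{\mathsf T}A_t)\,v_t, \tag{2}$$
so that $F(z)=\sigma(X(z))$. We have $\sigma(Xg)=\rho(g^{\mathsf T})\sigma(X)$. So $\sigma$ is a section of the bundle $\mathcal E$ on $\Omega$ obtained by applying $\rho$ to the dual tautological bundles.

**Proposition 5.4.** *Suppose $\sigma$ has no zero outside the open cell and $F'$ is invertible at every zero of $F$. Then $F$ has exactly $a_{\rho,\boldsymbol\nu}$ zeros.*

*Proof.* The zero scheme of $\sigma$ is finite, reduced and contained in the smooth locus of $\Omega$. So its cardinality is $\int_\Omega c_r(\mathcal E)$ [F, Proposition 14.1]. The class $c_r(\mathcal E)$ is $\ell_1\cdots\ell_r$, evaluated at the Chern roots of the dual tautological bundles. The integral of $s_\kappa$ over the Schubert variety attached to $\nu$ is $1$ if $\kappa=\nu$ and $0$ otherwise [F, §14.7]. ∎

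## 6. Proof of Theorem 2.2

We show that for most seeds the zeros of $F$ are bounded, well conditioned and far from ties in rounding. Probabilistic estimates of this kind, and their use with Newton's method, go back to Smale and to Shub and Smale; see [BCSS]. The parameters are chosen in the order $R,M,H,B$.

### 6.1. Good seeds

A *wall* is a real hyperplane in $\mathbb C^r$ on which the real or imaginary part of some coordinate equals a given element of $(\mathbb Z+\frac12)/H$. The walls cut $\mathbb C^r$ into open cubes centered at the points $Z/H$.

The entries of a seed have modulus at most $2$, whatever $B$ is. So once a moderate $R$ is fixed, Lemma 5.1 and Cauchy's estimates give a moderate $\Lambda\ge1$ such that
$$\|F'(z)\|\le\Lambda,\qquad\|F'(z)-F'(y)\|\le\Lambda\|z-y\|\qquad(\|z\|,\|y\|\le R+2).$$
Put $\theta=2s/H$ and $\gamma=2sM\Lambda\theta^2$. We will take $H$ so large that
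$$2sM\Lambda\theta\le\tfrac12. \tag{3}$$
A seed is *good* for a datum if:

- **(a)** every zero of $\sigma$ lies in the open cell, at a point $\zeta$ with $\|\zeta\|\le R$;
- **(b)** $F'(\zeta)$ is invertible and $\|F'(\zeta)^{-1}\|\le M$ at every zero with $\|\zeta\|\le R$;
- **(c)** every zero with $\|\zeta\|\le R$ is at distance more than $\gamma$ from all walls.

**Proposition 6.1.** *There are moderate $R,M,H,B$ satisfying (3) such that, for each datum, each of (a), (b), (c) fails for at most a fraction $2^{-2s-3}$ of the seeds.*

*Proof.* Choose the seed uniformly, and put $\eta=2s/B$. Attach disjoint cubes of side $1/B$ to the possible values of $v_t$. This shows that for any $S\subseteq\mathbb C^r$,
$$\Pr(v_t\in S)\le\operatorname{vol}\{y:\operatorname{dist}(y,S)\le\eta\}. \tag{4}$$
In particular, a ball of radius $\epsilon\ge\eta$ has probability at most $(4\epsilon)^{2r}$. We assume that $\eta\le\min(\delta,M^{-2},\gamma)$, where $\delta$ is chosen below.

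*Condition (a).* By Lemma 5.1 and Cauchy's estimates, $\sigma$ has a moderate Lipschitz constant on matrices of norm at most $1$. Suppose $\sigma$ vanishes at an adapted frame with a pivot of modulus at most $\delta$. By Lemma 5.2, $\|\sigma(U)\|\le K_1\delta$ for some $U\in\mathcal N$, where $K_1$ is moderate.

Fix $U\in\mathcal N$, take $t$ from Lemma 5.3, and condition on all the vectors except $v_t$. By Lemma 5.1, $\rho(U^{\mathsf T}A_t)^{-1}$ has moderately bounded norm. So the inequality confines $v_t$ to a ball of radius $K_2\delta$, with $K_2\ge1$ moderate. The total probability is at most
$$K\delta^{-(2r-2)}(4K_2\delta)^{2r}=K(4K_2)^{2r}\delta^2.$$
Choose $1/\delta$ moderate so that this is at most $2^{-2s-3}$, and take $R\ge s\delta^{-s}$. Outside this event, (a) holds by §5.2.

*Condition (b).* Write $F=v_0+f$, where $f$ does not depend on $v_0$, and condition on $f$. Put $\epsilon=1/M$. A cubical grid divides the ball $\|z\|\le R$ into at most $(5sRM)^{2r}$ pieces of diameter at most $\epsilon$.

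Consider a piece containing a point $c$ at which $f'(c)$ has a singular value less than $\epsilon$. On this piece,
$$\|f(z)-f(c)-f'(c)(z-c)\|\le\Lambda\epsilon^2.$$
Use the unitary coordinates given by a singular value decomposition of $f'(c)$. The $\eta$-neighborhood of the image of the piece lies in a product of $r-1$ discs of radius $3\Lambda\epsilon$ and one disc of radius $3\Lambda\epsilon^2$.

By (4), the piece contains a zero of $F$ with probability at most $(6\Lambda\epsilon)^{2r}\epsilon^2$. So (b) fails with probability at most $(30sR\Lambda)^{2r}M^{-2}$. A moderate $M$ makes this small enough.

*Condition (c).* By (3), $\gamma\le1$. At most $10sRH$ walls come within distance $1$ of the ball $\|z\|\le R$. The points of the ball within $\gamma$ of a given wall are covered by at most $2(3R/\gamma)^{2r-1}$ cubes of side $\gamma$. The map $f$ sends the part of each cube inside the ball into a ball of radius $2s\Lambda\gamma$. Conditioning on $f$ again, (c) fails with probability at most
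$$20sR\,(3R)^{2r-1}(8s\Lambda)^{2r}\cdot H\gamma.$$
Since $H\gamma=8s^3M\Lambda/H$, a moderate $H$ makes this small enough and ensures (3).

Finally, choose $B$ moderate so that the assumption on $\eta$ holds. At each stage we imposed only a moderate lower bound, so each parameter may be taken of the form $2^{p(s)}$. ∎

### 6.2. Rounding the zeros

**Proposition 6.2.** *For a good seed, rounding $H\zeta$ is a bijection from the zeros $\zeta$ of $F$ to the Newton tableaux.*

*Proof.* Suppose $z=Z/H$ satisfies (N1) and (N2), and put
$$\Phi(y)=y-F'(z)^{-1}F(y).$$
Let $\mathcal B$ be the closed ball of radius $\theta$ about $z$. On $\mathcal B$ we have $\|\Phi'\|\le2sM\Lambda\theta\le\frac12$. The zeros of $F$ are the fixed points of $\Phi$. Hence:

1. $\mathcal B$ contains at most one zero;
2. if $\|\Phi(z)-z\|\le\theta/2$, then $\Phi$ maps $\mathcal B$ into itself, so $\mathcal B$ contains a zero;
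3. a zero $\zeta\in\mathcal B$ satisfies $\|\zeta-\Phi(z)\|\le\gamma$, so by (a) and (c) it lies in the same open cube as $\Phi(z)$.

Every point of the cube centered at $z$ is within $\theta/2$ of $z$. Condition (N3) says that $\Phi(z)$ lies in this cube. So the cube of a Newton tableau contains exactly one zero.

Conversely, let $\zeta$ be a zero, and let $z$ be the center of its cube. Then (a) gives (N1). By (3),
$$\|F'(z)-F'(\zeta)\|\le\Lambda\theta/2\le1/(2M).$$
With (b), this gives $\|F'(z)^{-1}\|\le2M$ and hence (N2). Statement 3 now gives (N3). ∎

### 6.3. Completion of the proof

Sum the bounds of Proposition 6.1 over all data of size at most $s$, as in Adleman's argument [A]. Since $3\cdot2^{s+1}\cdot2^{-2s-3}<2^{-s}$, all but a fraction $2^{-s}$ of the seeds are good for every datum. For such a seed, Propositions 5.4 and 6.2 give the formula.

By (N1), a Newton tableau has polynomial bit length. Lemma 5.1 evaluates $F$ exactly in polynomial time. Since $F$ has degree at most $s$, interpolation in one variable at a time gives $F'$. The three conditions can then be checked in exact rational arithmetic. ∎

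## 7. A conjectured strengthening and comparison with [HY1, HY2]

### 7.1. Removing the seed

**Conjecture 7.1.** *The function $a_{\rho,\boldsymbol\nu}$ lies in #P.*

By §4.2, this would place all Chern plethysm coefficients in #P. It would suffice to compute in polynomial time a seed that is good for a given datum.

### 7.2. Comparison with Schubert structure constants

The idea of using a seed to select an enumerative problem, and then counting its solutions by short witnesses, is due to Hodges and Yin [HY1]. Their seed selects three flags. They obtain two #P counts which bound a Schubert structure constant from below and above, and which agree with high probability. Our seed selects a section of a bundle whose full space of sections can have exponential dimension. Lemma 5.3 replaces that space by a small one, and Theorem 2.3 handles bundles whose rank is itself too large.

In [HY2] the seed is removed by means of valuations and a tensor rank argument involving the three flags. We do not know an analogue of that argument for the equations (1), even for $\rho=\Lambda^3\mathbb C^n$ or $\rho=\mathbb C^{n_1}\otimes\mathbb C^{n_2}\otimes\mathbb C^{n_3}$.

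## References

[A] L. Adleman, Two theorems on random polynomial time, *Proc. 19th FOCS* (1978), 75–83.

[BBT] L. Billera, S. Billey and V. Tewari, Boolean product polynomials and Schur-positivity, *Sém. Lothar. Combin.* 80B (2018).

[BCSS] L. Blum, F. Cucker, M. Shub and S. Smale, *Complexity and Real Computation*, Springer, 1998.

[BRT] S. Billey, B. Rhoades and V. Tewari, Boolean product polynomials, Schur positivity, and Chern plethysm, *Int. Math. Res. Not.* (2021).

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[FL] W. Fulton and R. Lazarsfeld, Positive polynomials for ample vector bundles, *Ann. of Math.* 118 (1983), 35–60.

[GR] A. Gabizon and R. Raz, Deterministic extractors for affine sources over large fields, *Combinatorica* 28 (2008), 415–440.

[HY1] R. Hodges and H. Yin, A Schubert sandwich: #P-hardness and conditional completeness, arXiv:2612.11453.

[HY2] R. Hodges and H. Yin, The weight of three flags, arXiv:2612.45309.

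[L] A. Lascoux, Classes de Chern d'un produit tensoriel, *C. R. Acad. Sci. Paris* 286 (1978), 385–387.

[LS] A. Lascoux and M.-P. Schützenberger, Le monoïde plaxique, *Quad. Ricerca Sci.* 109 (1981), 129–156.

[M] A. Molev, Gelfand–Tsetlin bases for classical Lie algebras, *Handbook of Algebra* 4 (2006), 109–170.

[Pa] I. Pak, What is a combinatorial interpretation?, *Proc. Sympos. Pure Math.* 110 (2024), 191–260.

[Pr] P. Pragacz, Symmetric polynomials and divided differences in formulas of intersection theory, *Banach Center Publ.* 36 (1996), 125–177.

[W] M. Wachs, Flagged Schur functions, Schubert polynomials, and symmetrizing operators, *J. Combin. Theory Ser. A* 40 (1985), 276–289.
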